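# Mean field games with strong aggregation: existence for all exponents and horizons, and the sharp critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study viscous mean field games on $\mathbb R^N$ with coupling $-\sigma m^\alpha$, $\alpha\ge 2/N$. For the quadratic Hamiltonian we prove existence for every exponent $\alpha$, under an explicit smallness condition on $\sigma$ that is independent of the horizon, even with a potential. For $\alpha=2/N$ we find the sharp constant below which solutions exist for all data and all horizons. We also sharpen the non-existence theorem of Cirant and Ghilli, extend it to non-quadratic Hamiltonians, and give a criterion involving only the variance of the initial density. Finally, we solve the non-monotone planning problem for short horizons or small couplings.

## 1. Introduction

Let $S_T=(0,T)\times\mathbb R^N$. We consider

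$$
\begin{cases}
-u_t-\Delta u+H(\nabla u)=-f(m)+V(x),\\
m_t-\Delta m-\operatorname{div}(m\nabla H(\nabla u))=0,\\
m(0)=m_0,\qquad u(T)=u_T .
\end{cases}\tag{MFG}
$$

The Hamiltonian is $H(\zeta)=|\zeta|^2/2$ unless stated otherwise. Throughout, $V\in C^1_b$, $u_T\in C^3_b$, and $m_0\in C^1_b$ is a probability density. The coupling $f\in C^1(0,\infty)$ is locally Hölder on $[0,\infty)$. We write

$$F(m)=\int_0^m f,\qquad I(m)=\int\frac{|\nabla m|^2}{m},\qquad h_0=\int|x|^2m_0,\qquad \operatorname{osc}=\sup-\inf .$$

A *classical solution* is a pair $(u,m)$ with the prescribed data such that:

- $u\in C^{1,2}(\overline{S_T})$ solves the first equation, and $u,u_t,\nabla u$ are bounded;
- $m\in C_b(\overline{S_T})\cap C^1(S_T)$ solves the second equation in distributions, and each $m(t)$ is a probability density.

This class contains the one used in [CG]. The solutions we construct also satisfy $m\in C^{1,2}(S_T)$.

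### Previous results

For $f=\sigma m^\alpha$ with $\alpha<2/N$, solutions on the torus are obtained in [CT, CGo]. Short-time existence is treated in [CGM]. Long horizons on the torus, with Lipschitz Hamiltonians or mild growth, are treated in [CP]. The more recent works [CKWZ, KTZ] on critical and supercritical couplings concern stationary systems. See [Go] for a recent overview.

For (MFG) with $\alpha\ge2/N$, the best results known to me are the two theorems of Cirant and Ghilli [CG].

**(A) Existence.** Suppose $f\ge0$, $f(0)=0$, $|f'(m)|\le\sigma\alpha m^{\alpha-1}$ and $(N-2)\alpha<2$. Then a solution exists for $\sigma\le\sigma_0$, where $\sigma_0$ depends on $\|m_0\|_{\alpha+1}$, $\|u_T\|_{C^2}$ and $T\|\Delta V\|_\infty$.

**(B) Non-existence.** Suppose $Nmf\ge(N+2)F$, $\;2(V-\inf V)+x\cdot\nabla V\ge0$, $\;x\cdot\nabla u_T\ge0$, and

$$e_0:=\int F(m_0)-\tfrac12I(m_0)-\int(V-\inf V)m_0>0 .$$

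Then there is no solution for $T>\frac N{2e_0}+\sqrt{\frac{h_0}{2e_0}}$.

The paper [CG] leaves open existence for $\alpha\ge2/(N-2)$ and arbitrary $T$. It also leaves open the gap between the two thresholds, non-existence for non-quadratic $H$, and the non-monotone planning problem, even for short times.

### New results

The first theorem removes from (A) both the upper bound on $\alpha$ and the dependence on $T$.

**Theorem 1.** *Let $\alpha\ge2/N$, $|f(m)|\le\sigma m^\alpha$ and $N\alpha/2<p\le\infty$. With $p'$ the conjugate exponent, set*

$$\rho=\|m_0\|_p^{p'},\qquad \tau=\frac{\rho^{-2/N}}{8\pi},\qquad K=2^N\exp\Big(1+\tfrac12\operatorname{osc}u_T+\tau\operatorname{osc}V\Big).$$

*If*

$$\sigma\le\sigma_0:=8\Big(1-\frac{N\alpha}{2p}\Big)K^{-\alpha}\rho^{\frac2N-\alpha},$$

*then for every $T>0$, (MFG) has a classical solution with $m\le K\|m_0\|_\infty$. If $V$ is constant, the solution can be chosen so that also $m(t,x)\le K(4\pi t)^{-N/2}$.*

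The choice $p=\alpha+1$ made in (A) is admissible exactly when $(N-2)\alpha<2$.

Let $Q\in H^1$ be the positive radial solution of $\Delta Q-Q+Q^{1+4/N}=0$, and set

$$\sigma_*=2\|Q\|_2^{4/N}.$$

**Theorem 2 (sharp critical coupling).** *Let $f(m)=\sigma m^{2/N}$.*

*(a) If $0<\sigma<\sigma_*$, then (MFG) has a classical solution for all $T$, $V$, $u_T$ and all $m_0$ with $h_0<\infty$.*

*(b) If $\sigma>\sigma_*$, $V=u_T=0$ and $m_0=Q^2/\|Q\|_2^2$, then there is no classical solution for large $T$.*

The next theorem extends (B).

**Theorem 3.** *Let $H\in C^1(\mathbb R^N)$ and $L(v)=\sup_\zeta(\zeta\cdot v-H(\zeta))$. Suppose that for some $k\ge0$,*

$$(1+k)\,\zeta\cdot\nabla H(\zeta)\ge(2+k)H(\zeta),\qquad (N-k)\,mf(m)\ge(N+2)F(m).$$

*If $k>0$, suppose also that $H(0)=0$ and $f\ge0$. Assume $h_0<\infty$, $\nabla m_0\in L^1$, and that*

$$\lambda=\inf\big(V+\tfrac12x\cdot\nabla V\big)-\tfrac k2\operatorname{osc}V,\qquad \kappa=\sup(-x\cdot\nabla u_T)+k\operatorname{osc}u_T$$

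*are finite. If (MFG) has a classical solution, then*

$$\int F(m_0)-\int(V-\lambda)m_0\le\int L\Big(\frac{x}{2T}-\frac{\nabla m_0}{m_0}\Big)m_0+\frac{\kappa}{2T}.\tag{1.1}$$

Here continuity of $f$ at $0$ suffices in place of Hölder continuity. Under the hypotheses of (B) we have $k=\kappa=0$ and $\lambda\ge\inf V$, so (1.1) gives $e_0\le\frac N{2T}+\frac{h_0}{8T^2}$. Thus there is no solution for

$$T>\frac{N+\sqrt{N^2+2e_0h_0}}{4e_0}.\tag{1.2}$$

This threshold is strictly smaller than the one in (B). Moreover, Theorem 3 only requires $x\cdot\nabla V$ and $x\cdot\nabla u_T$ to be bounded below.

For $H=|\zeta|^\gamma/\gamma$ and $f=\sigma m^\alpha$, take $k=(\gamma'-2)_+$. The theorem then applies when

$$\gamma\ge2,\ \ \alpha\ge\frac2N,\qquad\text{or}\qquad\frac{N+2}{N+1}<\gamma<2,\ \ \alpha\ge\frac{\gamma'}{N+2-\gamma'} .$$

If $\int(|x|^{\gamma'}+|\nabla\log m_0|^{\gamma'})m_0<\infty$, it excludes solutions for $\sigma>C(1+T^{-\gamma'})$, with $C$ independent of $T$.

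The following criterion needs no condition on $e_0$ or on $I(m_0)$. Let $\Phi$ be the probability density proportional to $(1-|x|^2)_+^{1/\alpha}$, and put

$$\beta=\frac{N\alpha}2,\qquad c_{N,\alpha}=\frac1{\alpha+1}\Big(\int\Phi^{\alpha+1}\Big)\Big(\int|x|^2\Phi\Big)^{\beta}.$$

**Theorem 4.** *Let $V=u_T=0$ and $f=\sigma m^\alpha$ with $\alpha\ge2/N$. Let $v=\min_y\int|x-y|^2m_0<\infty$. If*

$$e_1:=\sigma c_{N,\alpha}v^{-\beta}-\frac{N^2}{2v}>0,$$

*then there is no classical solution for $T\ge\frac N{2e_1}+\sqrt{\frac v{2e_1}}$. For $\alpha=2/N$ the condition $e_1>0$ is independent of $m_0$. It reads*

$$\sigma>\sigma^*:=2\pi^2(N+1)^2(N!\,\omega_N)^{-2/N},$$

*where $\omega_N$ is the volume of the unit ball.*

So for $\alpha=2/N$ and $V=u_T=0$, the large-horizon transition lies in $[\sigma_*,\sigma^*]$ for **every** $m_0$ of finite variance. This interval is $[3\pi^2/2,\,2\pi^2]$ for $N=1$, and approximately $[23.4,\,28.3]$ for $N=2$. For $\alpha>2/N$, the thresholds of Theorems 1 and 4 agree up to a factor depending only on $N$, $\alpha$ and $\|m_0\|_\infty v^{N/2}$.

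**Theorem 5 (planning problem).** *Let $m_0,m_T$ be bounded probability densities with finite second moments. Put*

$$\rho=\max(\|m_0\|_\infty,\|m_T\|_\infty),\qquad\tau=\frac{\rho^{-2/N}}{8\pi},\qquad K=2^Ne^{1+\tau\operatorname{osc}V}.$$

*Suppose $\min(T,2\tau)\sup_{[0,K\rho]}|f|\le1$. Then the two equations of (MFG) have a solution $u,m\in C^{1,2}(S_T)$ with $0<m\le K\rho$. Each $m(t)$ is a probability density, and $m(t)$ converges weakly to $m_0$ as $t\downarrow0$ and to $m_T$ as $t\uparrow T$.*

This covers arbitrary $f$ for short horizons, and small $f$ for all horizons.

I do not settle the endpoint $\sigma=\sigma_*$, or the exact threshold for a general fixed $m_0$.

**Sources of the method.** The Hopf–Cole factorization [Gu] represents the population as a mixture of bridges, as in the Schrödinger problem [Le]. The main point is that this bounds $m(t)$ using only a short time window around $t$, with no bound on $\nabla u$ (Lemma 6). Using entropy to exclude concentration at a critical exponent is familiar from the Keller–Segel model [BDP]. The non-existence proofs start from the energy and dilation identities of [CG]. Standard linear parabolic theory is used as in [LSU].

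## 2. The linear problem

Let $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Given $q\in L^\infty(S_T)$, put $W=(q-V)/2$. Let $\Gamma(s,y;t,x)$ be the fundamental solution of $\partial_t-\Delta-W$. It is continuous and satisfies the Chapman–Kolmogorov identity. If $W_-(r)\le W(r,\cdot)\le W_+(r)$, comparison gives

$$e^{\int_s^tW_-}\,G_{t-s}(x-y)\le\Gamma(s,y;t,x)\le e^{\int_s^tW_+}\,G_{t-s}(x-y).\tag{2.1}$$

If $q_n\to q$ weakly-$*$ in $L^\infty$, then $\Gamma_n\to\Gamma$ pointwise. Indeed, the $j$-th term of the Duhamel series for $\Gamma_n$ integrates $W_n^{\otimes j}$ against a fixed function of $L^1$ norm $(t-s)^jG_{t-s}(x-y)/j!$. Also $W_n^{\otimes j}\to W^{\otimes j}$ weakly-$*$, because finite sums of tensor products are dense in $L^1$.

Define

$$w(t,x)=\int\Gamma(t,x;T,\xi)e^{-u_T(\xi)/2}d\xi,\qquad z(t,x)=\int\frac{m_0(y)}{w(0,y)}\Gamma(0,y;t,x)\,dy,\tag{2.2}$$

and set $u^q=-2\log w$, $m^q=wz$. By Chapman–Kolmogorov, each $m^q(t)$ is a probability density. By (2.1) and dominated convergence,

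$$q_n\overset{*}{\rightharpoonup}q\quad\Longrightarrow\quad u^{q_n}\to u^q,\ \ m^{q_n}\to m^q\ \text{ pointwise and boundedly.}\tag{2.3}$$

The functions $w,z$ are bounded solutions of

$$-w_t-\Delta w=Ww,\qquad z_t-\Delta z=Wz,$$

and $\inf w>0$. Heat estimates with a bounded source show that $\nabla w$ is bounded and that $w,z$ are uniformly Hölder on $\overline{S_T}$.

Suppose that $q=f(m^q)$ a.e., with $f$ locally Hölder. Then $W$ is Hölder. Schauder estimates give $w\in C^{1,2}_b(\overline{S_T})$ and $z\in C^{1,2}(S_T)$. Direct substitution shows that **$(u^q,m^q)$ is then a classical solution of (MFG)**.

**Lemma 6.** *Let $m=m^q$, $0<t\le T$, $\ell>0$ and $s=\min(t,\ell)$. Put*

$$\Lambda=\exp\Big(\tfrac12\operatorname{osc}u_T+\int_{t-s}^{\min(t+\ell,T)}(W_+-W_-)\Big).$$

*(i) For $1\le p\le\infty$,*

$$\|m(t)\|_\infty\le2^N\Lambda\,(8\pi s)^{-N/(2p)}\|m(t-s)\|_p .$$

*(ii) If $t\ge\ell$, there is a probability measure $\nu$ such that*

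$$\Lambda^{-1}G_{\ell/2}*\nu\le m(t)\le\Lambda\,G_{\ell/2}*\nu .$$

*If $t+\ell<T$, the term $\frac12\operatorname{osc}u_T$ may be omitted.*

*Proof.* By (2.2) and Chapman–Kolmogorov,

$$m(t,x)=\int m(t-s,y)\,\frac{\Gamma(t-s,y;t,x)\,w(t,x)}{w(t-s,y)}\,dy.$$

Let $g=w(t+\ell)$ if $t+\ell<T$, and $g=1$ otherwise. Express $w(t)$ and $w(t-s)$ through $w(\min(t+\ell,T))$ and apply (2.1). The fraction above then lies between $\Lambda^{-1}R(y,x)$ and $\Lambda R(y,x)$, where

$$R(y,x)=\frac{G_s(x-y)\,(G_\ell*g)(x)}{(G_{s+\ell}*g)(y)} .$$

We use the Brownian bridge identity

$$\frac{G_s(x-y)\,G_\ell(x-\xi)}{G_{s+\ell}(y-\xi)}=G_{\frac{s\ell}{s+\ell}}\Big(x-\frac{\ell y+s\xi}{s+\ell}\Big).\tag{2.4}$$

The function $R(y,\cdot)$ is the average of (2.4) with respect to the probability measure proportional to $G_{s+\ell}(y-\xi)g(\xi)\,d\xi$. When $s=\ell$, this proves (ii). Since $s\ell/(s+\ell)\ge s/2$, it also gives

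$$R\le(2\pi s)^{-N/2}.\tag{2.5}$$

Now fix $x$, and let $\mu_x$ be the probability measure proportional to $G_\ell(x-\xi)g(\xi)\,d\xi$. Then

$$\frac{(G_{s+\ell}*g)(y)}{(G_\ell*g)(x)}=\int\frac{G_{s+\ell}(y-\xi)}{G_\ell(x-\xi)}\,\mu_x(d\xi).$$

The integrand is the exponential of a strictly convex quadratic function of $\xi$. The integral is finite, so $\mu_x$ has a mean $\xi_0$, which does not depend on $y$. By Jensen's inequality the integral is at least $G_{s+\ell}(y-\xi_0)/G_\ell(x-\xi_0)$.

Hence $R(y,x)$ is at most the expression (2.4) with $\xi=\xi_0$. Integrating in $y$ gives

$$\int R(y,x)\,dy\le(1+s/\ell)^N\le2^N.\tag{2.6}$$

Interpolating between (2.5) and (2.6) gives $\|R(\cdot,x)\|_{p'}\le2^N(8\pi s)^{-N/(2p)}$. Hölder's inequality proves (i). ∎

## 3. Proof of Theorem 1

Let $\theta=N\alpha/(2p)<1$. The hypothesis on $\sigma$ says that

$$\sigma\tau(K\rho)^\alpha\le\frac{1-\theta}\pi.\tag{3.1}$$

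Since $\|m_0\|_1=1$, we have $\rho\le\|m_0\|_\infty$. Define the bounded nonincreasing function

$$M(t)=K\min\Big\{\|m_0\|_\infty,\ \rho\max(1,\tau/t)^{N/(2p)}\Big\},\qquad t>0,$$

and the set

$$\mathcal C=\{q\in L^\infty(S_T):\ |q(t,x)|\le\sigma M(t)^\alpha\text{ a.e.}\}.$$

This set is convex, and it is compact and metrizable in the weak-$*$ topology.

For $q\in\mathcal C$ we may take $W_+-W_-=\sigma M^\alpha+\frac12\operatorname{osc}V$. On any interval $J$ of length at most $2\tau$, (3.1) gives

$$\sigma\int_JM^\alpha\le\sigma\int_0^{2\tau}M^\alpha\le\frac{1-\theta}{\pi}\Big(\frac1{1-\theta}+1\Big)<1 .$$

Thus $2^N\Lambda\le K$ in Lemma 6 with $\ell=\tau$. There are two cases.

- If $t\le\tau$, apply part (i) with exponents $\infty$ and $p$. Since $(8\pi t)^{-N/(2p)}\|m_0\|_p=\rho(\tau/t)^{N/(2p)}$, we get $m^q(t)\le M(t)$.
- If $t>\tau$, apply part (i) with exponent $1$. We get $m^q(t)\le K(8\pi\tau)^{-N/2}=K\rho=M(t)$.

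So $q\mapsto f(m^q)$ maps $\mathcal C$ into itself. It is weak-$*$ continuous by (2.3). The Schauder–Tychonoff theorem gives a fixed point, which yields a classical solution by Section 2.

If $V$ is constant, replace $M(t)$ by $\min\{M(t),K(4\pi t)^{-N/2}\}$. Since $(4\pi t)^{-N/2}=\rho(2\tau/t)^{N/2}$, this changes $M$ only for $t>2\tau$. The argument above still applies for $t\le2\tau$.

For $t>2\tau$ take $\ell=t/2$. Because $N\alpha/2\ge1$, we have $M(r)^\alpha\le(K\rho)^\alpha\,2\tau/r$ for $r\ge\tau$. Hence

$$\sigma\int_{t/2}^{3t/2}M^\alpha\le\frac{2\log3}{\pi}<1.$$

Lemma 6(i) with exponent $1$ gives $m^q(t)\le K(4\pi t)^{-N/2}$. The smaller set $\mathcal C$ is therefore invariant too, and it contains a fixed point. ∎

## 4. The critical exponent

The next lemma holds for any $H\in C^1$ and any continuous $f$.

**Lemma 7.** *Let $(u,m)$ be a classical solution with $h_0<\infty$. Put $B=\nabla H(\nabla u)$, $h(t)=\int|x|^2m(t)$ and $U(t)=\int u(t)m(t)$. Then $t\mapsto(1+|x|)m(t)$ is continuous in $L^1$, $\nabla m\in L^1(S_T)$, and*

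$$h'=2N-2\int x\cdot B\,m,\tag{4.1}$$

$$-U'=\int\big(B\cdot\nabla u-H(\nabla u)+V-f(m)\big)m,\tag{4.2}$$

$$\int m(t)\log m(t)+\frac12\int_0^tI(m)\le\int m_0\log m_0+\frac12\int_0^t\!\!\int|B|^2m.\tag{4.3}$$

*Proof.* The drift $B$ is bounded. Testing the equation for $m$ with truncations of $|x|^2$ and using Gronwall's lemma shows that $h$ is bounded. As $m$ is bounded and continuous, this gives the stated $L^1$ continuity. Testing with cut-offs of $|x|^2$ and of $u$ gives (4.1) and (4.2); here $\Delta u$ is bounded by the first equation.

Since $mB\in L^2(S_T)$ and $m_0\in L^2$, uniqueness of bounded solutions of the heat equation gives $m\in L^2(0,T;H^1)$. Test with $\log(1+m/\varepsilon)$, and use Young's inequality and conservation of mass. This gives (4.3) with $m\log m$ replaced by $m\log(m+\varepsilon)+\varepsilon\log(1+m/\varepsilon)$, and with $I(m)$ replaced by $\int|\nabla m|^2/(m+\varepsilon)$. Let $\varepsilon\downarrow0$.

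The entropies are finite, because $m$ is bounded and

$$m\log_-m\le\delta|x|^2m+e^{-\delta|x|^2}\qquad(\delta>0).\tag{4.4}$$

Thus $\int_0^TI(m)<\infty$, and $\nabla m\in L^1(S_T)$ by Cauchy–Schwarz. ∎

Weinstein's sharp inequality [We] states that, for $\phi\in H^1(\mathbb R^N)$,

$$\int|\phi|^{2+4/N}\le\frac{N+2}N\Big(\frac{\|\phi\|_2}{\|Q\|_2}\Big)^{4/N}\int|\nabla\phi|^2,$$

with equality for multiples of $Q$. For $f=\sigma m^{2/N}$ and a probability density $m$, the choice $\phi=\sqrt m$ gives

$$\int F(m)\le\frac{\sigma}{\sigma_*}\cdot\frac12I(m).\tag{4.5}$$

**Proof of Theorem 2(a).**

*Step 1: a truncated dual problem.* For $q\ge0$ let $F^*(q)=\int_0^qf^{-1}$, so that $F^*(q)-qm\ge-F(m)$. Fix $n\in\mathbb N$ and minimize

$$\mathcal J(q)=\iint_{S_T}F^*(q)+\int u^q(0)\,m_0\qquad\text{over }\ 0\le q\le n .$$

The first term is weak-$*$ lower semicontinuous, since $F^*$ is convex and nonnegative. The second is continuous by (2.3). So a minimizer $q$ exists. Write $u=u^q$ and $m=m^q$.

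By Duhamel's formula, the derivative of $w(0,y)$ with respect to $q$ in a bounded direction $\eta$ is $\frac12\iint\Gamma(0,y;t,x)\,\eta w\,dx\,dt$. The derivative of $\int u^q(0)m_0$ is therefore $-\iint\eta m$.

Put $\tilde q=\min(f(m),n)$ and take the admissible direction $\eta=(\tilde q-q)\mathbf 1_{\{|x|<r\}}$. Minimality gives

$$\iint_{\{|x|<r\}}(f^{-1}(q)-m)(\tilde q-q)\ge0 .$$

The integrand is negative wherever $q\ne\tilde q$. Hence $q=\min(f(m),n)$ a.e. By Section 2, $(u,m)$ is a classical solution for the coupling $\min(f,n)$.

It now suffices to bound $\sup m$ independently of $n$. All constants below are independent of $n$.

*Step 2: an entropy bound.* Let $A=\iint|\nabla u|^2m$. By (2.1),

$$\mathcal J(q)\le\mathcal J(0)\le\sup u_T+T\sup V.$$

Integrate (4.2) for the truncated coupling and use $F^*(q)-qm\ge-F(m)$. This gives

$$\tfrac12A\le\iint F(m)+\operatorname{osc}u_T+T\operatorname{osc}V.\tag{4.6}$$

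By (4.1), $h'\le2N+h+\int|\nabla u|^2m$, so $h\le C(1+A)$. Together with (4.3) and (4.4), this gives, for every $\delta>0$ and every $t$,

$$\int m(t)\log_+m(t)+\frac12\int_0^tI(m)\le\Big(\frac12+\delta\Big)A+C_\delta.\tag{4.7}$$

Combining (4.5)–(4.7),

$$\tfrac12A\le\frac\sigma{\sigma_*}\Big(\frac12+\delta\Big)A+C_\delta'.$$

Since $\sigma<\sigma_*$, a small choice of $\delta$ gives $A\le C$. Then (4.7) gives

$$\sup_t\int m(t)\log_+m(t)\le C.\tag{4.8}$$

*Step 3: from entropy to a uniform bound.* Let $M=\sup m<\infty$. We may assume $M\ge1$. Take $\ell=M^{-2/N}\le1$, so that $0\le q\le\sigma/\ell$. Lemma 6 then holds at every time with the constant

$$\Lambda=\exp\big(\sigma+\operatorname{osc}V+\tfrac12\operatorname{osc}u_T\big).$$

Choose $(t,x_0)$ with $t>0$ and $m(t,x_0)\ge M/2$. If $t\le\ell$, Lemma 6(i) gives $M\le2^{N+1}\Lambda\|m_0\|_\infty$.

If $t>\ell$, let $\tilde m=G_{\ell/2}*\nu$ be given by Lemma 6(ii). Then

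$$\tilde m(x_0)\ge\frac M{2\Lambda},\qquad\|\nabla\tilde m\|_\infty\le\|\nabla G_{\ell/2}\|_\infty=C_NM^{1+1/N}.$$

Thus $m(t)\ge M/(4\Lambda^2)$ on the ball of radius $M^{-1/N}/(4\Lambda C_N)$ about $x_0$. It follows that

$$\int m(t)\log_+m(t)\ge c(N,\Lambda)\,\log_+\frac M{4\Lambda^2},\qquad c(N,\Lambda)>0.$$

By (4.8), $M\le C$ in this case too. For large $n$ the truncation is inactive, and $(u,m)$ solves (MFG). ∎

## 5. Non-existence

**Lemma 8.** *Let $H\in C^1$, and let $(u,m)$ be a classical solution with $h_0<\infty$. Then*

$$E=\int\big(-\Delta u+H(\nabla u)-V\big)m+\int F(m)$$

*is constant on $[0,T]$. Moreover, $Z(t)=\int m\,x\cdot\nabla u$ belongs to $C^1[0,T]$, and*

$$
\begin{aligned}
-Z'=2E&+\int\big(Nmf(m)-(N+2)F(m)\big)\\
&+\int\big(B\cdot\nabla u-2H(\nabla u)+2V+x\cdot\nabla V\big)m .
\end{aligned}\tag{5.1}
$$

These identities appear in [CG]. We verify them in our class of solutions.

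*Proof.* By the parabolic Harnack inequality, $m>0$ in $S_T$. Hence $g=f(m)-V\in C^1(S_T)$. Difference quotients of $u$ solve linear equations with bounded drift and locally bounded right-hand side. Interior estimates give $u_t,\nabla u\in W^{1,2}_{a,\rm loc}(S_T)$ for all $1<a<\infty$.

With $\mathcal L=-\partial_t-\Delta+B\cdot\nabla$, differentiating the first equation gives

$$\mathcal Lu_t=-g_t,\qquad\mathcal L(x\cdot\nabla u)=2u_t+B\cdot\nabla u-2H(\nabla u)-2g-x\cdot\nabla g .$$

Let $\psi$ be $u_t$ or $x\cdot\nabla u$. Let $\chi_r=\chi(x/r)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. For $0<t_1<t_2<T$, testing the second equation with $\chi_r\psi$ gives

$$-\Big[\int\chi_r\psi m\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\chi_rm\,\mathcal L\psi+\int_{t_1}^{t_2}\!\!\int\psi\big(m\Delta\chi_r+(2\nabla m+mB)\cdot\nabla\chi_r\big).$$

Since $|\psi|\le C(1+|x|)$, the last term is bounded by $C\iint_{\{|x|>r\}}(m+|\nabla m|)$. It tends to $0$ by Lemma 7.

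Put $P(m)=mf(m)-F(m)$. Then $|P(m)|\le Cm$ and $m\,\partial f(m)=\partial P(m)$ for every first derivative $\partial$. The choice $\psi=u_t$ shows that $\int(u_tm-P(m))$ is constant. By the first equation, this quantity equals $E$.

For $\psi=x\cdot\nabla u$, use

$$\int u_tm=E+\int P(m),\qquad-\int\chi_r\,x\cdot\nabla P(m)\to N\int P(m).$$

Since $(N+2)P-2mf=Nmf-(N+2)F$, we obtain (5.1) in integrated form. All its terms are continuous on $[0,T]$ by Lemma 7. ∎

**Proof of Theorem 3.** Adding a constant to $V$ changes $u$ by a multiple of $T-t$ and leaves (1.1) unchanged. So assume $\sup V=0$. Then

$$(2+k)V+x\cdot\nabla V\ge2\lambda.$$

Add $k$ times (4.2) to (5.1). The hypotheses on $H$ and $f$ give

$$-(Z+kU)'\ge2(E+\lambda).$$

If $k>0$, then $H(0)=0$ and $V-f(m)\le0$, so the maximum principle gives $u\le\sup u_T$. Hence $U(0)-U(T)\le\operatorname{osc}u_T$ in that case. For every $k\ge0$, integration over $[0,T]$ therefore yields

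$$E-\frac{Z(0)}{2T}+\lambda\le\frac\kappa{2T}.\tag{5.2}$$

Evaluate $E$ at $t=0$ and integrate by parts, using $\nabla m_0\in L^1$. Note that $\nabla m_0=0$ wherever $m_0=0$. With $\zeta=\nabla u(0)$,

$$E-\frac{Z(0)}{2T}=\int\Big[H(\zeta)-\zeta\cdot\Big(\frac x{2T}-\frac{\nabla m_0}{m_0}\Big)\Big]m_0+\int F(m_0)-\int Vm_0 .$$

The bracket is at least $-L\big(\frac x{2T}-\frac{\nabla m_0}{m_0}\big)$. Substituting into (5.2) proves (1.1). ∎

**Proof of Theorem 2(b).** The density $m_0=Q^2/\|Q\|_2^2$ is smooth, decays exponentially, and gives equality in (4.5). Hence $e_0=\frac12(\sigma/\sigma_*-1)I(m_0)>0$, and (1.2) applies. ∎

**Proof of Theorem 4.** Put $a=\sigma c_{N,\alpha}$. We first show that every probability density $m$ with finite second moment satisfies

$$\int F(m)\ge a\Big(\int|x|^2m\Big)^{-\beta}.\tag{5.3}$$

Both sides scale in the same way under mass-preserving dilations. We may thus assume that $m$ and $\Phi=c(1-|x|^2)_+^{1/\alpha}$ have the same second moment. By convexity,

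$$\frac{m^{\alpha+1}-\Phi^{\alpha+1}}{\alpha+1}\ge\Phi^\alpha(m-\Phi)\ge c^\alpha(1-|x|^2)(m-\Phi).$$

The right side has integral zero, which proves (5.3).

Suppose now that a solution exists, and translate so that $h(0)=v$. By (4.1), $h'=2N-2Z$, so $h'(T)=2N$. Lemma 8 and (5.3) give

$$h''=4E+4(\beta-1)\int F(m)\ge4E+4(\beta-1)ah^{-\beta},\tag{5.4}$$

$$E=\int F(m(T))\ge ah(T)^{-\beta}>0.\tag{5.5}$$

In particular $h$ is convex. Let $t_*$ minimize $h$ on $[0,T]$. Then $h(t_*)\le v$, and $h'\ge0$ on $[t_*,T]$. Consider

$$\Theta=(h')^2-8Eh+8ah^{1-\beta}.$$

On $[t_*,T]$, (5.4) gives

$$\Theta'=2h'\big(h''-4E-4(\beta-1)ah^{-\beta}\big)\ge0.$$

Also $\Theta(T)\le4N^2$ by (5.5). Since $E>0$ and $\beta\ge1$,

$$-8Ev+8av^{1-\beta}\le\Theta(t_*)\le\Theta(T)\le4N^2 .$$

This says that $E\ge e_1$, so $h''\ge4e_1$.

Let $\bar t=T-N/(2e_1)$. By hypothesis $\bar t\ge\sqrt{v/(2e_1)}$. From $h'(T)=2N$ we get $h'(t)\le-4e_1(\bar t-t)$. Hence $h(\bar t)\le v-2e_1\bar t^{\,2}\le0$, a contradiction.

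Finally let $\alpha=2/N$. Beta integrals give

$$c=\frac{N!\,\omega_N}{\pi^N},\qquad\int|x|^2\Phi=\frac N{2(N+1)},\qquad\int\Phi^{\alpha+1}=c^{2/N}\frac{N+2}{2(N+1)} .$$

Thus $c_{N,2/N}=c^{2/N}N^2/(4(N+1)^2)$, and $e_1>0$ is equivalent to $\sigma>\sigma^*$. ∎

## 6. Proof of Theorem 5

We use the following standard existence result for the Schrödinger system; see [NW, §1].

> Let $\mu,\nu$ be probability measures on $\mathbb R^N$. Let $c(y,\xi)$ be continuous, bounded below and $\mu\otimes\nu$-integrable. Then there are $\varphi\in L^1(\mu)$ and $\psi\in L^1(\nu)$ such that $\Pi=e^{\varphi(y)+\psi(\xi)-c(y,\xi)}\mu\otimes\nu$ has marginals $\mu$ and $\nu$.

*The linear problem.* Given $q\in L^\infty(S_T)$, apply this result to $m_0$, $m_T$ and $c=-\log\Gamma(0,y;T,\xi)$. Its hypotheses hold by (2.1). Define

$$w(t,x)=\int\Gamma(t,x;T,\xi)\,e^{\psi}m_T\,d\xi,\qquad z(t,x)=\int e^{\varphi}m_0\,\Gamma(0,y;t,x)\,dy .$$

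The first marginal condition says that $e^\varphi w(0)=1$ $m_0$-a.e. So $z$ is again given by (2.2). Moreover,

$$m^q:=wz=\int D_{y,\xi}\,d\Pi(y,\xi),\qquad D_{y,\xi}(t,x)=\frac{\Gamma(0,y;t,x)\,\Gamma(t,x;T,\xi)}{\Gamma(0,y;T,\xi)}.\tag{6.1}$$

Each $D_{y,\xi}(t,\cdot)$ is a probability density. By (2.1) and (2.4),

$$D_{y,\xi}(t,x)\le e^{2T\|W\|_\infty}\,G_{t(T-t)/T}\Big(x-\frac{(T-t)y+t\xi}{T}\Big).\tag{6.2}$$

Thus each $m^q(t)$ is a probability density, and $m^q(t)$ converges weakly to $m_0$ and $m_T$ at the endpoints.

It also follows that the positive functions $w,z$ are finite throughout $S_T$. By (2.1) they are comparable to Gaussian convolutions that are finite on $S_T$, so they are locally bounded. They solve the linear equations of Section 2 in distributions, and are therefore locally Hölder. If $q=f(m^q)$, interior Schauder estimates show that $(-2\log w,m^q)$ is a $C^{1,2}(S_T)$ solution.

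*Continuity in $q$.* Let $q_n\to q$ weakly-$*$. The functions $g_n=\log(\Gamma_n/\Gamma)(0,y;T,\xi)$ are uniformly bounded and tend to $0$ pointwise. Put $r_n=d\Pi_n/d\Pi$. The potentials are integrable and the marginals agree, so

$$\int(r_n-1)\log r_n\,d\Pi=\int g_n(r_n-1)\,d\Pi.\tag{6.3}$$

With $g_n=0$, this identity shows that $\Pi$ is uniquely determined by $q$.

In general the right side of (6.3) is bounded, so $(r_n)$ is uniformly integrable. The right side therefore tends to $0$. Hence $r_n\to1$ in measure, and then in $L^1(\Pi)$. By (6.1) and (6.2), $m^{q_n}\to m^q$ pointwise in $S_T$.

*The fixed point.* Let $\|q\|_\infty\le b:=\sup_{[0,K\rho]}|f|$, and take $\ell=\min(\tau,T/2)$. For $t<T/2$ we have $t+\ell<T$. The proof of Lemma 6 then applies unchanged, with

$$\Lambda\le e^{2\ell b+\ell\operatorname{osc}V}\le2^{-N}K .$$

If $t\le\ell$, exponent $\infty$ gives $m^q(t)\le K\rho$. Otherwise $\ell=\tau$, and exponent $1$ gives the same bound. Reversing time exchanges $w$ with $z$ and $m_0$ with $m_T$, which gives the bound for $t>T/2$. It holds at $t=T/2$ by continuity.

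So $q\mapsto f(m^q)$ is a weak-$*$ continuous self-map of $\{\|q\|_\infty\le b\}$. The Schauder–Tychonoff theorem gives a fixed point. ∎
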